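\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\full}{\operatorname{full}}
\newcommand{\rest}{\!\upharpoonright\!}
\numberwithin{equation}{section}

\begin{document}

\title[Self-compatible orderings and hyperfiniteness]{A short proof of hyperfiniteness for self-compatible Borel $\mathbb{Z}^2$-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Xiao that an equivalence relation with a self-compatible Borel $\mathbb{Z}^2$-ordering is hyperfinite. The proof applies one lemma twice, first to a monotone map and then to the map it induces on cuts. We also prove their dichotomy for pairs of Borel $\mathbb{Z}$-orderings by an elementary argument, without forcing or effective descriptive set theory.
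\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of recognizing hyperfiniteness from an ordering of the equivalence classes. In the background is the question of Weiss \cite{Weiss} whether Borel actions of countable amenable groups always have hyperfinite orbit equivalence relations. The answer is positive for groups of polynomial growth \cite{JKL}, abelian groups \cite{GJ} and polycyclic groups \cite{CJMST}. There are parallel results for a single countable-to-one function \cite{DJK} and for commuting bounded-to-one functions \cite{SWY}.

By a theorem of Slaman and Steel \cite{SS}, a countable Borel equivalence relation is hyperfinite exactly when its classes can be ordered, in a Borel way, like subsets of $\mathbb{Z}$. Replacing $\mathbb{Z}$ with the lexicographic order on $\mathbb{Z}^2$ gives the \emph{hyperfinite-over-hyperfinite} equivalence relations. Whether all of these are hyperfinite is, to our knowledge, open. Gao and Xiao \cite{GX} found a sufficient condition, called self-compatibility (Definition~\ref{def:self}). Our purpose is to give a simpler proof of their main theorem.

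\begin{theorem}[Gao--Xiao]\label{thm:main}
Every countable Borel equivalence relation which has a self-compatible Borel $\mathbb{Z}^2$-ordering is hyperfinite.
\end{theorem}

The only earlier proof we know is the original one. It first normalizes a witness to compatibility, using \cite[Proposition 3.4]{GX}. It then treats one part of the space by tail equivalence, a second by a $\mathbb{Z}^2$-action, and a third by another tail equivalence and a counting argument. Finally it doubles the space to deal with maps that reverse the order.

We keep from \cite{GX} the plan of using tail equivalence until only a grid is left, but carry it out by duality. Self-compatibility immediately gives a map $g$ which sends each row of the ordering monotonically into the preceding row. Taking preimages of cuts gives a map $g^*$ of the same kind in the opposite direction. One lemma shows that any such map may be assumed surjective. Once $g$ is surjective, $g^*$ is injective, and the same lemma makes $g^*$ bijective, so that every class is a grid. The normalization, the counting argument and the doubling are not needed. Running a monotone system backwards on its gaps is a familiar device for coalescing random walks (see e.g. \cite{TW}).

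Self-compatibility is an instance of a relation between two Borel $\mathbb{Z}$-orderings, for which Gao and Xiao proved a dichotomy. The orderings $<_0$ and $<_1$ of $E_0$ that appear in it are recalled in Section~\ref{sec:dich}.

\begin{theorem}[Gao--Xiao]\label{thm:dich}
Let $<$ and $<'$ be Borel $\mathbb{Z}$-orderings of a countable Borel equivalence relation $E$ on a standard Borel space $X$. Then one, and only one, of the following is true:
\begin{enumerate}
\item[(I)] the two orderings are compatible;
\item[(II)] some injective Borel reduction $\theta\colon 2^\omega\to X$ of $E_0$ to $E$ satisfies, for all $a,b\in 2^\omega$,
\[ a<_0b\iff\theta(a)<\theta(b),\qquad a<_1b\iff\theta(a)<'\theta(b). \]
\end{enumerate}
\end{theorem}

The proof in \cite{GX} uses Gandy--Harrington forcing on all the spaces $X^{2^n}$ simultaneously. We use instead the classical Glimm--Effros construction (see \cite{Effros}, and \cite{MR} for order-preserving versions with a single ordering). What makes it work for two orderings is that a map which is a power of both successor functions preserves both orders. The forcing argument also yields an effective version of the dichotomy, which we do not address.

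Section~\ref{sec:prel} collects the standard facts we use. Theorem~\ref{thm:dich} is proved in Section~\ref{sec:dich} and Theorem~\ref{thm:main} in Section~\ref{sec:hoh}. These two sections are independent of each other, and neither uses any result of \cite{GX}.

\section{Preliminaries}\label{sec:prel}

Our reference for descriptive set theory is \cite{Kechris}. Throughout, $E$ is a countable Borel equivalence relation on a standard Borel space $X$. It is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. We write $[A]_E$ for the union of the classes which meet $A$, and call $A$ a \emph{complete section} if $[A]_E=X$. We use the Luzin--Novikov theorem without mention. In particular, countable-to-one Borel maps send Borel sets to Borel sets, and quantification over an $E$-class preserves Borelness.

Let $L$ be $\mathbb{Z}$, or $\mathbb{Z}^2$ with the lexicographic order. A \emph{Borel $L$-ordering} of $E$ is a Borel strict partial order on $X$ under which distinct points are comparable exactly when they are $E$-equivalent, and each class embeds into $L$.

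\begin{theorem}\label{thm:facts}
The following hold.
\begin{enumerate}
\item[(i)] {\rm (\cite{SS}; \cite[Theorem 5.1]{DJK})} If $E$ has a Borel $\mathbb{Z}$-ordering, then $E$ is hyperfinite.
\item[(ii)] {\rm (\cite[Proposition 5.2]{DJK})} If $A$ is Borel and $E\rest A$ is hyperfinite, then so is $E\rest[A]_E$.
\item[(iii)] {\rm (\cite[Section 8]{DJK})} If $f\colon X\to X$ is Borel and countable-to-one, then its tail equivalence relation $\{(x,y)\colon \exists m,n\ f^m(x)=f^n(y)\}$ is hyperfinite.
\item[(iv)] {\rm (\cite[Proposition 1.3]{JKL})} If $E'\subseteq E$ is hyperfinite and each $E$-class contains only finitely many $E'$-classes, then $E$ is hyperfinite.
\item[(v)] {\rm (\cite[Section 4]{KST})} Every locally finite Borel graph has a maximal independent set which is Borel.
\end{enumerate}
\end{theorem}

We also need Weiss's theorem on $\mathbb{Z}^2$-actions, in a form which does not require the grid to be oriented. For completeness we include the proof, which is the marker argument of \cite{JKL}.

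\begin{lemma}\label{lem:grid}
Suppose that the $E$-classes are the components of a Borel graph, and that each component is isomorphic to the square grid $\mathbb{Z}^2$. Then $E$ is hyperfinite.
\end{lemma}

\begin{proof}
Let $d$ be the graph distance. By Theorem~\ref{thm:facts}(v), there is a Borel set $M_n$ which is maximal among sets whose points are at mutual distance greater than $2^n$. Choose Borel maps $p_n\colon X\to M_n$ with $d(x,p_n(x))\le 2^n$, and put $q_n=p_n\circ\dots\circ p_0$. Then $d(x,q_n(x))<2^{n+1}$. So the Borel equivalence relations $q_n(x)=q_n(y)$ have finite classes and increase to a hyperfinite $E'\subseteq E$.

Let $x_1,\dots,x_m$ be pairwise $E'$-inequivalent points of one $E$-class, and take $n$ with $d(x_1,x_i)\le 2^n$ for all $i$. The $q_n(x_i)$ are distinct points of $M_n$ in a square of side $6\cdot 2^n$. This square is covered by $144$ squares of side $2^{n-1}$, each containing at most one point of $M_n$. Thus $m\le 144$, and Theorem~\ref{thm:facts}(iv) applies.
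\end{proof}

\section{The dichotomy theorem}\label{sec:dich}

Fix Borel $\mathbb{Z}$-orderings $<$ and $<'$ of $E$.

\begin{definition}[\cite{GX}]
A set $A\subseteq X$ is \emph{monotonic} if, for each $E$-class $C$, the two orders are either equal or opposite on $A\cap C$. The orderings are \emph{compatible} if some Borel complete section is monotonic.
\end{definition}

Recall that $E_0$ is eventual equality on $2^\omega$. If $a,b$ are distinct and $E_0$-equivalent, and $n$ is the last coordinate at which they differ, put
\[ a<_0b\iff b(n)-a(n)>0,\qquad a<_1b\iff(-1)^{n+1}(b(n)-a(n))>0. \]
The first order comes from \cite{Kanovei} and the second from \cite{GX}. Both are Borel $\mathbb{Z}$-orderings of $E_0$, since the finite sets $\{t^\smallfrown c\colon t\in 2^n\}$ are intervals for both.

Call a subset of $X$ \emph{small} if countably many Borel monotonic sets cover it. Let $X'$ be the union of the classes which have type $\mathbb{Z}$ in both orders. In each remaining class we can select an extreme point of one of the orders in a Borel way. Hence $X\setminus X'$ is a countable union of Borel sets which meet each class at most once, and so it is small. Let $S$ and $T$ be the successor maps of $<$ and $<'$ on $X'$. For $k,l\in\mathbb{Z}$ put
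\[ X_{k,l}=\{x\in X'\colon S^kx=T^lx\}. \]

\begin{lemma}\label{lem:small}
If $A$ is small, then so is $[A]_E$. The orderings are compatible if and only if $X$ is small.
\end{lemma}

\begin{proof}
For the first statement we may assume that $A\subseteq X'$ is Borel and monotonic. On $X_{k,l}$ the map $S^k=T^l$ preserves both orders. So the Borel sets $S^k(A\cap X_{k,l})$ are monotonic, and they cover $[A]_E$.

It follows that $X$ is small if the orderings are compatible. Conversely, if Borel monotonic sets $A_n$ cover $X$, then $\bigcup_n\bigl(A_n\setminus\bigcup_{i<n}[A_i]_E\bigr)$ is a Borel monotonic complete section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that both (I) and (II) hold. Applying Lemma~\ref{lem:small} and pulling back by $\theta$, we cover $2^\omega$ by countably many Borel sets which are monotonic for $(<_0,<_1)$. One of them is comeager in a basic open set, and therefore contains three points of the form $t^\smallfrown00^\smallfrown c$, $t^\smallfrown10^\smallfrown c$, $t^\smallfrown01^\smallfrown c$. The first is $<_0$-below both of the others, but $<_1$-below exactly one of them. This contradicts monotonicity.

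Now suppose that (I) fails, so that $X'$ is not small. By the usual change of topology \cite[Section 13]{Kechris}, give $X'$ a Polish topology, with the same Borel sets, in which $S$ and $T$ are homeomorphisms and every $X_{k,l}$ is open. The union of all small open sets is small by second countability, and is $E$-invariant by Lemma~\ref{lem:small}. Its complement $K$ in $X'$ is thus nonempty, closed and invariant, and no nonempty relatively open subset of $K$ is small. From now on we work in $K$, with a complete compatible metric bounded by $1$.

We construct nonempty open sets $U_n$ and integers $k_n,l_n$ such that, writing $N_n=n+\sum_{i<n}(|k_i|+|l_i|)$,
\begin{enumerate}
\item for $|j|\le N_n$, the sets $S^jU_n$ are pairwise disjoint and have diameter at most $2^{-n}$, and the same holds for the sets $T^jU_n$;
\item $U_{n+1}\subseteq X_{k_n,l_n}$ and $\overline{U_{n+1}}\subseteq U_n\cap S^{-k_n}U_n$;
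\item $k_n>N_n$ and $(-1)^{n+1}l_n>N_n$.
\end{enumerate}
Start with $U_0=K$. As $U_n$ is not monotonic, it contains a pair on which the orders agree and a pair on which they disagree. Take such a pair $x<y$, of the first kind if $n$ is odd and of the second kind if $n$ is even, and write $y=S^{k_n}x=T^{l_n}x$. Then (1) gives (3). Since $S$ and $T$ have no periodic points, an open ball $U_{n+1}$ about $x$ of sufficiently small radius satisfies (2), and satisfies (1) for $n+1$.

For $a\in2^\omega$ let $\sigma_n(a)=\sum_{i<n}a(i)k_i$. By (1) and (2), the set $\bigcap_nS^{\sigma_n(a)}U_n$ has a single point $\theta(a)$, and $\theta$ is continuous. The point $\theta_n(a)=S^{-\sigma_n(a)}\theta(a)$ is the only element of $\bigcap_{m\ge n}S^{\sigma_m(a)-\sigma_n(a)}U_m$. So it lies in $U_n$ and depends only on the $a(i)$ with $i\ge n$. By (2),
\[ \theta_n(a)=S^{a(n)k_n}\theta_{n+1}(a)=T^{a(n)l_n}\theta_{n+1}(a). \]
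If $a$ and $b$ differ for the last time at $n$, then $\theta_{n+1}(a)=\theta_{n+1}(b)$. Hence $\theta(b)=S^k\theta(a)=T^l\theta(a)$, where
\[ k=\sum_{i\le n}(b(i)-a(i))k_i,\qquad l=\sum_{i\le n}(b(i)-a(i))l_i. \]
By (3), each sum has the sign of its last term. Thus on each $E_0$-class, $\theta$ is injective and carries $<_0$ to $<$ and $<_1$ to $<'$.

Finally, suppose that $\theta(a)\,E\,\theta(b)$, say $\theta(b)=S^j\theta(a)$. For $n\ge|j|$ the sets $S^{\sigma_n(b)}U_n$ and $S^{\sigma_n(a)+j}U_n$ meet, so $\sigma_n(b)-\sigma_n(a)=j$ by (1). It follows that $a(n)=b(n)$ for all $n\ge|j|$, so $a\,E_0\,b$. This proves (II).
\end{proof}

\section{Hyperfinite-over-hyperfinite equivalence relations}\label{sec:hoh}

Fix a Borel $\mathbb{Z}^2$-ordering $\prec$ of $E$. Two $E$-equivalent points are in the same \emph{row} if only finitely many points lie between them. Each row is convex and embeds into $\mathbb{Z}$, and only finitely many rows lie between two points of a class. The \emph{full part} $\full(X)$ is the union of the classes which have neither a first nor a last row. It is an invariant Borel set.

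Suppose that a Borel set $A\subseteq\full(X)$ meets every row of $\full(X)$. For $x\in\full(X)$, let $\eta_A(x)$ be the point of $A$ nearest to $x$ in its row, the smaller one in case of a tie. The map $\eta_A$ is Borel, and is nondecreasing on each row.

\begin{definition}[\cite{GX}]\label{def:self}
Let $A$ be as above, and let $\gamma\colon A\to\full(X)$ be a Borel injection which sends each point into the row immediately preceding its own. For $x,y$ in the same row of $\full(X)$, put
\[ x<'_\gamma y\iff \gamma(\eta_A(x))\prec\gamma(\eta_A(y))\ \text{ or }\ \bigl(\eta_A(x)=\eta_A(y)\text{ and }x\prec y\bigr). \]
The ordering $\prec$ is \emph{self-compatible} if, for some such $A$ and $\gamma$, there is a Borel set $B\subseteq\full(X)$ such that for every row $R$ of $\full(X)$, the set $B\cap R$ is nonempty and the orders $\prec$ and $<'_\gamma$ are equal or opposite on it.
\end{definition}

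Gao and Xiao show that the choice of $\gamma$ is immaterial, but we will not need this. As in their proof, we first dispose of two trivial situations. An \emph{endpoint} of a set $A\subseteq X$ is a least or greatest element of $A\cap R$ for some row $R$.

\begin{lemma}\label{lem:trivial}
$E$ is hyperfinite on $X\setminus\full(X)$. For any Borel $A\subseteq X$, it is also hyperfinite on the union of the classes which contain an endpoint of $A$.
\end{lemma}

\begin{proof}
In the first case, take from each class its first row, or its last row if there is no first. In the second case, take the endpoints of $A$, of which each row has at most two. Either way we get a Borel complete section of the set in question on which $\prec$ is a $\mathbb{Z}$-ordering. Now apply Theorem~\ref{thm:facts}(i) and (ii).
\end{proof}

\begin{definition}
Suppose that $X=\full(X)$. A \emph{shift} of $X$ is a Borel map $g\colon X\to X$ such that
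\begin{enumerate}
\item[(a)] $g$ maps every row into its immediate predecessor, or $g$ maps every row into its immediate successor;
\item[(b)] on each row, $g$ is nondecreasing or nonincreasing (which of the two may depend on the row).
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dual}
Let $g$ be a shift such that $g(X)$ has no endpoints. Then there is a shift $g^*$ such that, for all $x\prec y$ in the same row and all $n\ge1$,
\begin{equation}\label{eq:dual}
(g^*)^n(x)=(g^*)^n(y)\iff (x,y]\cap g^n(X)=\varnothing.
\end{equation}
\end{lemma}

\begin{proof}
Given a row $R'$, exactly one row $R$ is mapped into it. Since $g(R)=g(X)\cap R'$ has no least or greatest element, $R'$ has type $\mathbb{Z}$ and $g(R)$ is unbounded in both directions in $R'$.

A \emph{cut} of a row is an unordered partition of it into two nonempty convex pieces. Let $c(x)$ be the cut between $x$ and its successor. Then $c$ is a bijection from points to cuts. The preimage under $g$ of a cut of $R'$ is a cut of $R$: its pieces are convex by monotonicity and nonempty by unboundedness. So we may define $g^*$ by
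\[ c(g^*(x))=g^{-1}(c(x)). \]
Explicitly, for $x\in R'$,
\[ g^*(x)=\begin{cases}
\max\{u\in R\colon g(u)\preceq x\}&\text{if $g$ is nondecreasing on $R$,}\\
\max\{u\in R\colon g(u)\succ x\}&\text{if $g$ is nonincreasing on $R$,}
\end{cases} \]
which shows that $g^*$ is a shift. The left side of \eqref{eq:dual} says that $c(x)$ and $c(y)$ have the same preimage under $g^n$. This happens exactly when $g^n$ takes no value between these two cuts, that is, in $(x,y]$.
\end{proof}

For example, if $g$ acts between two rows as $i\mapsto2i$, then $g^*$ acts as $i\mapsto\lfloor i/2\rfloor$. Where $g$ skips points, $g^*$ merges them. This lets us pass to a set on which $g$ skips nothing.

\begin{lemma}\label{lem:onto}
For every shift $g$ there is a Borel set $Y\subseteq X$, possibly empty, such that $Y$ has no endpoints, $g\rest Y$ is a surjective shift of $Y$, and $E$ is hyperfinite on $X\setminus[Y]_E$.
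\end{lemma}

\begin{proof}
Let $Y=\bigcap_ng^n(X)$. By Lemma~\ref{lem:trivial} we may discard the classes which contain an endpoint of $g(X)$ or of $Y$, and so assume that there are none. On each row $g$ is then monotone with image unbounded in both directions, so $g$ is finite-to-one.

Clearly $g(Y)\subseteq Y$. For $y\in Y$, the sets $g^{-1}(y)\cap g^n(X)$ are finite, nonempty and decreasing, so they have a common point. Hence $g(Y)=Y$. It follows that $Y$ meets every row of $[Y]_E$, and it does so in a set of type $\mathbb{Z}$. These sets are therefore the rows of $(Y,\prec)$, so $Y=\full(Y)$ and $g\rest Y$ is a surjective shift.

Let $x\prec y$ lie in one row of $X\setminus[Y]_E$. The finite set $(x,y]$ misses $Y$, so it misses some $g^n(X)$. By \eqref{eq:dual}, $(g^*)^n(x)=(g^*)^n(y)$. Also, any two $E$-equivalent points can be brought into the same row by applying a power of $g^*$ to one of them. Thus on $X\setminus[Y]_E$ the relation $E$ is the tail equivalence relation of $g^*$, which is hyperfinite by Theorem~\ref{thm:facts}(iii).
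\end{proof}

\begin{proposition}\label{prop:shift}
If $X=\full(X)$ has a shift, then $E$ is hyperfinite.
\end{proposition}

\begin{proof}
Let $g$ be a shift. By Theorem~\ref{thm:facts}(ii) we may replace $X$ with the set $Y$ of Lemma~\ref{lem:onto}. So assume that $g(X)=X$ and that $X$ has no endpoints. Then $g^*$ is injective on each row, by \eqref{eq:dual} with $n=1$, and hence injective. Apply Lemma~\ref{lem:onto} to $g^*$ and shrink $X$ once more. Now every row has type $\mathbb{Z}$, and the restriction $h$ of $g^*$ is a bijective shift.

Form a Borel graph by joining each point $x$ to its successor and to $h(x)$. A monotone bijection between copies of $\mathbb{Z}$ preserves adjacency. So if $(x_i)_{i\in\mathbb{Z}}$ lists a row in order, then $(i,j)\mapsto h^j(x_i)$ is an isomorphism from the square grid onto the graph on $[x_0]_E$. By Lemma~\ref{lem:grid}, $E$ is hyperfinite.
\end{proof}

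\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trivial} we may assume that $X=\full(X)$. Take $A$, $\gamma$ and $B$ as in Definition~\ref{def:self}. Since $x<'_\gamma y$ implies $\gamma(\eta_A(x))\preceq\gamma(\eta_A(y))$, the map $\gamma\circ\eta_A$ is nondecreasing or nonincreasing on $B\cap R$ for each row $R$. As $\eta_B$ is a nondecreasing map from $R$ to $B\cap R$, the composition $\gamma\circ\eta_A\circ\eta_B$ is a shift. By Proposition~\ref{prop:shift}, $E$ is hyperfinite.
\end{proof}

\end{document}
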